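\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\ev}{\on{ev}}
\newcommand{\ch}{\on{ch}}
\newcommand{\gl}{\on{gl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Relative and Orbifold GW: a short proof]{A short proof of the higher genus comparison of relative and orbifold Gromov-Witten invariants}
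\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a smooth projective variety $X$. Tseng and You proved that, for large $r$, the Gromov-Witten invariants of the root stack $X_{D,r}$ are polynomials in $r$ whose constant terms are the relative invariants of $(X,D)$. We give a short proof, in all genera and for virtual cycles. After one degeneration and one localization, we only count powers of $r$ and of the equivariant parameter. The polynomiality that earlier proofs import from the theory of double ramification cycles is proved directly, by a telescoping sum. The same count gives the genus zero theorem of Abramovich-Cadman-Wise and the degree bound $2g-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D\subset X$ a smooth divisor. Curves with prescribed tangency along $D$ can be counted by relative stable maps, or by orbifold stable maps to a root stack. This paper concerns the theorem which compares the two counts.

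We fix integers $g,n\geq 0$, a class $d\in H_2(X,\Z)$, and a possibly empty list $\vec k=(k_1,\ldots,k_m)$ of positive integers with sum $\int_d[D]$. Both theories give cycles on
\[
\mathsf M:=\Mbar_{g,m+n,d}(X)\times_{X^m}D^m,
\]
the space of stable maps which send the first $m$ markings to $D$. Chow groups have rational coefficients throughout.

\subsection{Relative Gromov-Witten Invariants}

Let $\Mbar_{g,\vec k,n,d}(X,D)$ be the space of relative stable maps \cite{Li01}, \cite{Li02} with contact orders $\vec k$ and $n$ interior markings. Collapsing the expanded target and stabilizing defines a proper morphism
\[
\rho^{\rel}:\Mbar_{g,\vec k,n,d}(X,D)\rightarrow \mathsf M.
\]
Given $\delta_i\in H^*(D,\Q)$, $\gamma_i\in H^*(X,\Q)$ and $a_i\in\Z_{\geq0}$, put
\[
\Theta=\prod_{i=1}^m\psi_i^{a_i}\ev_i^*(\delta_i)\prod_{i=m+1}^{m+n}\psi_i^{a_i}\ev_i^*(\gamma_i)\in H^*(\mathsf M,\Q).
\]
The relative invariant with these insertions is
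\[
\langle\Theta\rangle^{(X,D)}_{g,\vec k,n,d}:=\int_{[\Mbar_{g,\vec k,n,d}(X,D)]^{\vir}}(\rho^{\rel})^*\Theta.
\]

\subsection{Orbifold Gromov-Witten Invariants}

For an integer $r$ larger than all $k_i$, let $X_{D,r}$ be the $r$-th root stack of $X$ along $D$ \cite{Cadman}. Let $\Mbar_{g,\vec k,n,d}(X_{D,r})$ be the space of orbifold stable maps, in the sense of \cite{AGV}, whose $i$-th marking has age $k_i/r$ for $i\leq m$ and is untwisted for $i>m$. Passing to coarse maps defines a proper morphism
\[
\rho^{\orb}:\Mbar_{g,\vec k,n,d}(X_{D,r})\rightarrow \mathsf M,
\]
and the orbifold invariant is
\[
\langle\Theta\rangle^{X_{D,r}}_{g,\vec k,n,d}:=\int_{[\Mbar_{g,\vec k,n,d}(X_{D,r})]^{\vir}}(\rho^{\orb})^*\Theta.
\]
Thus, as in \cite{TY20}, the descendant classes of both theories come from the space of stable maps to $X$.

\subsection{Relations and Earlier Proofs}

Abramovich-Cadman-Wise \cite{ACW} showed that the two invariants agree in genus zero when $r$ is large and divisible. An example of Maulik \cite[Section 1.7]{ACW} shows that they can differ in genus one. The general relation was found by Tseng and You.

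\begin{theorem}[\cite{TY20}, Theorem 1.5]\label{main-theorem}
For all sufficiently large $r$, the invariant $\langle\Theta\rangle^{X_{D,r}}_{g,\vec k,n,d}$ is given by a polynomial in $r$ with constant term $\langle\Theta\rangle^{(X,D)}_{g,\vec k,n,d}$.
\end{theorem}

The proof in \cite{TY20} degenerates both theories to local models over $D$. For insertions of a special form, the two local models are matched with the same rubber integral, by localization and by the rigidification lemma of \cite{MP}. General insertions are then divided into three types, which are handled with the divisor equation and a further degeneration.

Fan-Wu-You \cite{FWY21} proved a version for cycles which allows negative contact orders, and Chen-Du-Wang \cite{CDW} treated orbifold pairs. The degree of the polynomial was bounded in \cite{TY22}. A different approach, through the components of the space of maps to the universal target, is due to Crumplin \cite{Crumplin} and recovers the theorem in genus one.

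The arguments above that work in all genera rest on a polynomiality theorem of Janda-Pandharipande-Pixton-Zvonkine \cite[Section 2]{JPPZ20} for Chern classes on spaces of $r$-th roots, or on its orbifold analogue. That theorem is proved by expanding the Chern classes as sums over decorated graphs and applying a result of Pixton \cite[Proposition $3''$]{JPPZ17}, whose proof uses Ehrhart theory.

\subsection{Higher Genus Virtual Cycles}

We prove the following statement.

\begin{theorem}\label{theorem-cycle}
There are classes $\alpha_1,\ldots,\alpha_{2g-1}\in A_*(\mathsf M)$, independent of $r$, such that for all sufficiently large $r$,
\[
\rho^{\orb}_*[\Mbar_{g,\vec k,n,d}(X_{D,r})]^{\vir}
=\rho^{\rel}_*[\Mbar_{g,\vec k,n,d}(X,D)]^{\vir}+\sum_{b=1}^{2g-1}r^b\alpha_b.
\]
\end{theorem}

Integrating $\Theta$ gives Theorem \ref{main-theorem}. For $g=0$ the sum is empty, and we obtain the equality of \cite{ACW}. Theorem \ref{theorem-cycle} is known from \cite{FWY21} and \cite{TY22}. The contribution of this paper is the proof, which is simpler in two respects.

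First, we do not compare two local models. The relative cycle already occurs as one term in the degeneration formula for $X_{D,r}$. A count of exponents, inequality (\ref{inequality}) below, shows that every other term is a polynomial divisible by $r$. Insertions play no role, and no rubber integral has to be identified.

Second, we prove the polynomiality of Chern classes directly. The pushforward from the space of roots can be computed on a single fiber, where it is an average over the flows modulo $r$ on a graph. Translating the flows along a cycle makes this sum telescope. This replaces both the expansion in decorated graphs and Ehrhart theory.

\subsection{Further Discussions}

Besides the foundations of the two theories, we quote three general results: the degeneration formula, the virtual localization theorem, and the Grothendieck-Riemann-Roch formula for $r$-th roots. Each is an identity for one fixed value of $r$.

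Several ideas come from earlier work. The use of degeneration followed by localization is that of \cite{TY20}, and the degeneration formula is pushed forward to $\mathsf M$ as in \cite{FWY20}, \cite{FWY21}. The localization of Section \ref{section-local-model} was first carried out in \cite{JPPZ17}, \cite{JPPZ20}. We rederive it, absorbing the node factors by a standard shift of the root (compare \cite{GLN}). The upper bound in (\ref{inequality}) is the count made in \cite{TY22}; here the lower bound is what identifies the constant term. Finally, the closest precedent for our proof of Lemma \ref{lemma-flows} is \cite[Section 4.2]{Spelier}. There Spelier shifts the weight of one edge to study the dependence on the ramification data, taking polynomiality in $r$ as known.

\subsection{Plan of the Paper}

Section \ref{section-degeneration} reduces Theorem \ref{theorem-cycle} to a statement about a $\mathbb P^1$-bundle over $D$. Section \ref{section-local-model} deduces that statement from the polynomiality of Chern classes, which is proved in Section \ref{section-polynomiality}.

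\section{Degeneration}\label{section-degeneration}

Let $L$ be the normal bundle of $D$, and let $Y=\mathbb P(\cO_D\oplus L)$. Write $D_0$ and $D_\infty$ for the sections with normal bundles $L$ and $L^{-1}$. Let $Y_r$ be the $r$-th root stack of $Y$ along $D_0$, and let $\cD_r\subset Y_r$ be the reduced divisor over $D_0$. It is the gerbe of $r$-th roots of $L$.

Blow up $X\times\mathbb A^1$ along $D\times\{0\}$, and take the $r$-th root along the strict transform of $D\times\mathbb A^1$. This is a degeneration of $X_{D,r}$ to the union of $X$ and $Y_r$, glued along $D=D_\infty$. Its total space maps to $X$, and on $Y_r$ this map is the projection to $D$.

We use relative maps whose domains may be disconnected or empty. The \emph{type} of such a map lists, for each connected component, the genus, the curve class, the markings and the contact orders. For maps to $Y$ we record only the projection of the curve class to $D$. A \emph{splitting} consists of a type $\Xi'$ for $(X,D)$ and a type $\Xi$ for $(Y,D_\infty)$, with the same contact orders $\mu_1,\ldots,\mu_\ell$, such that
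\begin{itemize}
\item gluing the relative markings gives a connected curve of genus $g$ with markings $1,\ldots,m+n$, whose class in $X$ is $d$;
\item the markings $1,\ldots,m$ belong to $\Xi$.
\end{itemize}
Splittings are taken up to relabeling of the relative markings. Let $\Mbar_\Xi(Y_r,D_\infty)$ be the space of maps of type $\Xi$ with age $k_i/r$ at the $i$-th marking for $i\leq m$, the other markings being untwisted. Only finitely many splittings are realized by maps to $(X,D)$ and $(Y,D_\infty)$. Since every orbifold map has a coarse map, this one finite set suffices for all $r$.

Projection to $D$ and stabilization give a proper morphism
\[
p:\Mbar_\Xi(Y_r,D_\infty)\rightarrow\Mbar_\Xi(D).
\]
Here $\Mbar_\Xi(D)$ is the product, over the components of $\Xi$, of the spaces of stable maps to $D$, with all markings retained. For a component of genus zero and class zero with at most two markings, the factor is understood to be $D$, parametrizing constant maps from a pointed $\mathbb P^1$.

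We apply the degeneration formula in its form for virtual classes \cite{Li02}, \cite[Section 5]{AF}; see \cite{AMW} for the agreement of the two constructions. The moduli space of maps to the fibers of the degeneration is proper over $\mathsf M\times\mathbb A^1$, so we may push the formula forward to $\mathsf M$. On the $Y_r$ side this pushforward factors through $p$, and we get
\begin{multline}\label{degeneration-formula}
\rho^{\orb}_*[\Mbar_{g,\vec k,n,d}(X_{D,r})]^{\vir}=\\
\sum_{(\Xi',\Xi)}\frac{\prod_j\mu_j}{|\Aut(\Xi',\Xi)|}\,
\gl_*\Delta^!\Big([\Mbar_{\Xi'}(X,D)]^{\vir}\times p_*[\Mbar_\Xi(Y_r,D_\infty)]^{\vir}\Big).
\end{multline}
Here $\Delta$ is the diagonal of $D^\ell$, and
\[
\gl:\Mbar_{\Xi'}(X,D)\times_{D^\ell}\Mbar_\Xi(D)\rightarrow\mathsf M
\]
glues the two maps to $X$ and stabilizes. On the right of (\ref{degeneration-formula}), only the classes $p_*[\Mbar_\Xi(Y_r,D_\infty)]^{\vir}$ depend on $r$.

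Call $\Xi$ \emph{trivial} if it has exactly $m$ components, where the $i$-th has genus zero and class zero in $D$, and carries only the $i$-th marking and one relative marking, of contact order $k_i$. In this case $\Mbar_\Xi(D)=D^m$. For $m=0$ the trivial type is the empty one. In general, write $g(\Xi)$ for the sum of the genera of the components of $\Xi$.

\begin{theorem}\label{theorem-local-model}
Let $r$ be sufficiently large. If $\Xi$ is trivial, then
\[
p_*[\Mbar_\Xi(Y_r,D_\infty)]^{\vir}=\frac{1}{k_1\cdots k_m}[D^m].
\]
Otherwise, $p_*[\Mbar_\Xi(Y_r,D_\infty)]^{\vir}$ is a polynomial in $r$ which involves only the powers $r^b$ with $1\leq b\leq 2g(\Xi)-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem-cycle}, assuming Theorem \ref{theorem-local-model}]
If $\Xi$ is trivial, then $\Xi'$ must be the connected type $(g,\vec k,n,d)$, and the splitting has no automorphisms. The factor $\prod_j\mu_j=k_1\cdots k_m$ cancels the denominator in Theorem \ref{theorem-local-model}. So this term of (\ref{degeneration-formula}) is $\rho^{\rel}_*[\Mbar_{g,\vec k,n,d}(X,D)]^{\vir}$. Since $g(\Xi)\leq g$, each of the finitely many other terms involves only $r,\ldots,r^{2g-1}$.
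\end{proof}

\section{Local Model}\label{section-local-model}

\subsection{Roots of Line Bundles}\label{section-roots}

Let $C\to U$ be a projective family of connected prestable curves of genus $g$ over a Deligne-Mumford stack of finite type. In this subsection and in Section \ref{section-polynomiality}, the genus $g$ is arbitrary. Let $F$ be a line bundle on $C$ of total degree zero on each fiber. Let
\[
\epsilon:U_r\rightarrow U
\]
be the stack of $r$-th roots of $F$ \cite{AJ}, \cite{Chiodo}. An object is a twisted curve over a fiber of $C$, with stack structure only at nodes, together with a line bundle $\cN$ on which the stabilizers act faithfully and an isomorphism $\cN^{\otimes r}\cong F$. The morphism $\epsilon$ is proper, flat and quasi-finite. We write $\pi$ for the projection from a universal curve.

\begin{proposition}\label{proposition-chern}
Let $\alpha\in A_*(U)$ and $i\geq0$. For all sufficiently large $r$, the class
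\[
r^{1-2g}\,\epsilon_*\big(c_i(-R\pi_*\cN)\cap\epsilon^*\alpha\big)\in A_*(U)
\]
is a polynomial in $1/r$ of degree at most $2i$.
\end{proposition}

This is the polynomiality of \cite{JPPZ20}, with the degree bound of \cite{TY22}. We prove it in Section \ref{section-polynomiality}.

\subsection{The Fixed Loci}

Let $T=\mathbb C^*$ scale the fibers of $Y$, with weight $t$ on the normal bundle of $D_0$. The action lifts to $Y_r$ and to $\Mbar_\Xi(Y_r,D_\infty)$. A $T$-fixed map is made of the following pieces, whose discrete data form a graph $\Gamma$.
\begin{itemize}
\item The \emph{vertices} $v$ are the connected components of the preimage of $\cD_r$. Each has a genus $g(v)$, a class $d(v)\in H_2(D,\Z)$ and a set of markings $S(v)$. A vertex is \emph{stable} if it is a curve rather than a point. The set of stable vertices is $V^S(\Gamma)$.
\item The \emph{edges} $e\in E(\Gamma)$ are covers of fibers of $Y_r\to D$. On coarse spaces they have degree $d_e$ and are totally ramified over $D_0$ and $D_\infty$. The set of edges meeting $v$ is $E(v)$.
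\item If the target is expanded, the rest of the curve is a possibly disconnected map to rubber over $D$, which varies in a moduli space $\Mbar^\sim_\Gamma$. Otherwise each edge ends at a relative marking.
\end{itemize}
The coarse map is a $T$-fixed map to $(Y,D_\infty)$ with the same graph. Hence $\Gamma$ belongs to a finite set independent of $r$, and we may assume that $r>d_e$ for all edges.

Put $k_i=0$ for $i>m$. On an edge $e$, the pullback of $\cO(\cD_r)$ has age $d_e/r$ at the point over $\cD_r$. If this point is a node, the age on the other branch is $1-d_e/r$. The degree of a line bundle on a twisted curve is congruent modulo $\Z$ to the sum of its ages at the markings. Therefore the equation
\begin{equation}\label{balancing}
\sum_{i\in S(v)}k_i-\sum_{e\in E(v)}d_e=\int_{d(v)}c_1(L)
\end{equation}
holds modulo $r$ at every stable vertex. It also holds modulo $r$ at an unstable vertex, by comparing the ages at that point. As there are finitely many graphs, for large $r$ it holds exactly.

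In particular, an unstable vertex cannot be an unmarked point or a node joining two edges. It is a marking $i\leq m$ on an edge with $d_e=k_i$. From now on, $\Gamma$ runs over the graphs of fixed maps to $(Y,D_\infty)$ which have the first $m$ markings over $D_0$ and satisfy (\ref{balancing}). This set does not depend on $r$.

For a stable vertex $v$, let $U_v$ be the space of stable maps $f$ to $D$ of genus $g(v)$ and class $d(v)$, with markings $x_i$ for $i\in S(v)$ and $y_e$ for $e\in E(v)$. By (\ref{balancing}), the line bundle
\[
F_v=f^*L\Big(-\sum_{i\in S(v)}k_ix_i+\sum_{e\in E(v)}d_ey_e\Big)
\]
has degree zero. Let $\epsilon:U_{v,r}\to U_v$ be its stack of $r$-th roots, and define
\begin{equation}\label{vertex-class}
\Omega_v=\Big(\prod_{e\in E(v)}d_e\Big)\sum_{i\geq0}\Big(\frac tr\Big)^{g(v)-1-i}
\epsilon_*\big(c_i(-R\pi_*\cN)\cap\epsilon^*[U_v]^{\vir}\big).
\end{equation}
We also set
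\[
R_\Gamma=
\begin{cases}
[D^{E(\Gamma)}] & \text{if the target is not expanded,}\\[4pt]
\dfrac{\prod_{e}d_e}{-t-\psi_\infty}\cap[\Mbar^\sim_\Gamma]^{\vir} & \text{if the target is expanded.}
\end{cases}
\]
Here $\psi_\infty$ is the cotangent class of the rubber at the end attached to $D_\infty$, and the fraction is expanded in powers of $1/t$. For dimension reasons, the number of terms in $\Omega_v$ and $R_\Gamma$ is bounded independently of $r$.

\subsection{The Virtual Localization Formula}

Each edge $e$ at a stable vertex $v$ gives an evaluation map to $D$ on $U_v$, and another on $D^{E(\Gamma)}$ or $\Mbar^\sim_\Gamma$. Let $\gl_\Gamma$ denote Gysin pullback along the diagonals which match these evaluations, followed by pushforward to $\Mbar_\Xi(D)$ under gluing and stabilization. This operation involves neither $r$ nor $t$.

\begin{lemma}\label{lemma-localization}
For all sufficiently large $r$, the pushforward by $p$ of the equivariant virtual class of $\Mbar_\Xi(Y_r,D_\infty)$ equals
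\begin{equation}\label{localization-formula}
\sum_\Gamma\frac{1}{|\Aut(\Gamma)|\prod_ed_e}\,
\gl_\Gamma\Big(R_\Gamma\times\prod_{v\in V^S(\Gamma)}\Omega_v\Big)
\end{equation}
in $A_*(\Mbar_\Xi(D))[t,t^{-1}]$.
\end{lemma}

\begin{proof}
By the virtual localization theorem \cite{GP}, \cite{GV}, the equivariant virtual class is the sum of the virtual classes of the fixed loci, each divided by the Euler class of its virtual normal bundle. The fixed locus of $\Gamma$ is the quotient by $\Aut(\Gamma)$ of the fiber product of the moduli spaces of its pieces. Its virtual class comes from theirs by Gysin pullback along the diagonals. We go through the contributions.

\emph{Edges and rubber.} The coarse map of an edge has a unique representable lift to $Y_r$, whose stabilizer over $\cD_r$ has order $s_e=r/\gcd(r,d_e)$. So the edge varies in a gerbe over $D$ with group of order $d_e$, which gives the factor $1/d_e$. Both ends of the edge are special points, so it has no moving infinitesimal automorphisms. The rubber is disjoint from $\cD_r$. Together with the smoothing of the target and of the nodes over $D_\infty$, it contributes $R_\Gamma$ as in \cite{GV}.

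\emph{Stable vertices.} A map to $\cD_r$ is a map $f$ to $D$ with an $r$-th root $\cL$ of $f^*L$. At the vertex $v$, this root has age $k_i/r$ at $x_i$ and $1-d_e/r$ at $y_e$. Hence
\[
\cN=\cL\Big(-\sum_i\frac{k_i}{r}x_i+\sum_e\frac{d_e}{r}y_e\Big)
\]
has age zero at all markings and is an $r$-th root of $F_v$. This identifies the moduli space of the vertex with $U_{v,r}$. Its virtual class is $\epsilon^*[U_v]^{\vir}$, because $\cD_r\to D$ is \'etale and the stack of twisted curves is flat over the stack of prestable curves. Rounding down the fractional divisor gives, in $K$-theory,
\begin{equation}\label{shift}
R\pi_*\cL=R\pi_*\cN\Big(-\sum_ey_e\Big)=R\pi_*\cN-\sum_{e\in E(v)}\cN|_{y_e}.
\end{equation}
Both $\cL$ and $\cN$ have $T$-weight $t/r$.

\emph{Deformations of the map.} These are governed by the logarithmic tangent bundle, which is an extension
\[
0\rightarrow\cO(\cD_r)\rightarrow T_{Y_r}(-\log D_\infty)\rightarrow T_D\rightarrow0,
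\]
and similarly on an expanded target. The cohomology of the pullback of $T_D$ has weight zero. The bundle $\cO(\cD_r)$ is trivial of weight zero on the rubber and along $D_\infty$. On an edge it has degree $d_e/r\in(0,1)$, so $H^1$ vanishes and $H^0$ is spanned by the invariant tautological section. At a node $y_e$ it has nonzero age, hence no sections. By the normalization sequence, the moving part is therefore $\bigoplus_vR\pi_*\cL$, summed over the stable vertices.

\emph{Nodes over $\cD_r$.} The line bundle which smooths the node $y_e$ has first Chern class
\[
\frac1{s_e}\Big(\frac{t+\ev_e^*c_1(L)}{d_e}-\psi_e\Big),
\]
where $\psi_e$ is the cotangent class at $y_e$ on $U_v$. The two branches are glued over a component of the rigidified inertia stack \cite[Section 5]{AGV}, which is a gerbe over $D$ with group of order $r/s_e$. Compared with gluing over $D$, this gives a factor $r/s_e$. So the node contributes
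\[
\frac{rd_e}{t+\ev_e^*c_1(L)-d_e\psi_e}=\frac{d_e}{c_1^T(\cN|_{y_e})},
\]
where the equality follows from $\cN^{\otimes r}\cong F_v$.

By (\ref{shift}), the total factor at a stable vertex is
\[
\frac{1}{e_T(R\pi_*\cL)}\prod_{e\in E(v)}\frac{d_e}{c_1^T(\cN|_{y_e})}
=\Big(\prod_{e\in E(v)}d_e\Big)\,e_T(-R\pi_*\cN).
\]
The complex $-R\pi_*\cN$ has rank $g(v)-1$ and weight $t/r$. Capping with $\epsilon^*[U_v]^{\vir}$ and pushing forward to $U_v$ therefore gives $\Omega_v$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-local-model}}

The morphism $p$ is proper and $T$-invariant. Hence (\ref{localization-formula}) is a polynomial in $t$, and its $t^0$-coefficient is the class $p_*[\Mbar_\Xi(Y_r,D_\infty)]^{\vir}$. We extract this coefficient graph by graph.

By Proposition \ref{proposition-chern}, the $i$-th summand of (\ref{vertex-class}) is $t^{g(v)-1-i}r^{g(v)+i}$ times a polynomial in $1/r$ of degree at most $2i$. So $\Omega_v$ is a Laurent polynomial in $t$ and $r$ whose monomials $t^ar^b$ satisfy
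\[
1+a\leq b\leq 2g(v)-1-a.
\]
The class $R_\Gamma$ is independent of $r$ and contains no positive power of $t$. Let $N$ be the number of stable vertices of $\Gamma$. Since $\sum_vg(v)\leq g(\Xi)$, adding the inequalities shows that every monomial $t^ar^b$ in the contribution of $\Gamma$ satisfies
\begin{equation}\label{inequality}
N+a\leq b\leq 2g(\Xi)-N-a.
\end{equation}

If $N\geq1$, the $t^0$-coefficient thus involves only powers $r^b$ with $1\leq b\leq2g(\Xi)-1$. In particular it vanishes when $\Xi$ is trivial.

If $N=0$ and the target is expanded, only negative powers of $t$ occur, and the $t^0$-coefficient is zero.

If $N=0$ and the target is not expanded, each component of the domain is an edge of degree $k_i$ joining a marking $i\leq m$ to a relative marking. Such a graph exists exactly when $\Xi$ is trivial. It is then unique and contributes $[D^m]/(k_1\cdots k_m)$. This proves Theorem \ref{theorem-local-model}. \qed

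\begin{example}
In Maulik's example, $X=E\times\mathbb P^1$ for an elliptic curve $E$, the divisor $D$ consists of two copies of $E$, and $g=1$, $d=[E]$, $m=n=0$. There are two graphs with $N\geq1$, one for each copy. Each is a single vertex with $\Omega_v=r[\mathrm{pt}]$. So the orbifold invariant exceeds the relative one by $2r$, in agreement with \cite[Section 1.7]{ACW}.
\end{example}

\section{Polynomiality}\label{section-polynomiality}

It remains to prove Proposition \ref{proposition-chern}.

\subsection{Flows Modulo $r$}

Let $G$ be a connected oriented graph with vertex set $V$, edge set $E$ and first Betti number $h$. Loops and multiple edges are allowed. Let $\partial:\Z^E\to\Z^V$ be the boundary map, and let $\nu\in\Z^V$ have sum zero. For $u\in\Z^E$, put
\[
W_u=\{w\in\Z^E:\ \partial w\equiv\nu \bmod r,\quad u_e\leq w_e<u_e+r\text{ for all }e\}.
\]
This set has $r^h$ elements, since the values of $w$ outside a spanning tree can be chosen freely and determine the rest. The next statement is due to Pixton \cite[Proposition $3''$]{JPPZ17}.

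\begin{lemma}\label{lemma-flows}
Let $u\in\Z^E$ and $Q\in\Q[w_e:e\in E]$. For all sufficiently large $r$, the sum
\[
S_u(Q):=\sum_{w\in W_u}Q(w)
\]
is a polynomial in $r$ divisible by $r^h$.
\end{lemma}

\begin{proof}
We use induction on $h$, for all $G$, $\nu$, $u$ and $Q$ at once. By linearity, the statement extends to polynomials $Q$ with coefficients in $\Q[r]$.

If $G$ is a tree, the equation $\partial z=\nu$ has a unique solution over $\Z$, and its reduction is the unique solution over $\Z/r$. For large $r$, the only element of $W_u$ has $w_e=z_e$ if $z_e\geq u_e$, and $w_e=z_e+r$ otherwise. So $S_u(Q)$ is a polynomial in $r$.

Let $h>0$, and choose a nonzero cycle $c\in\{0,\pm1\}^E$, so that $\partial c=0$. Let $e$ be an edge with $c_e\neq0$, and write $1_e\in\Z^E$ for its basis vector. The set $W_{u+1_e}$ is obtained from $W_u$ by replacing each $w$ having $w_e=u_e$ with $w+r1_e$. Hence
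\[
S_{u+1_e}(Q)-S_u(Q)=r\sum_{w\in W_u,\ w_e=u_e}\frac{Q(w+r1_e)-Q(w)}{r}.
\]
The fraction is a polynomial in $w$ and $r$. The sum on the right is of the kind in the lemma, for the connected graph $G\setminus e$ and the vector $\nu-u_e\partial1_e$. By induction, the right-hand side is a polynomial divisible by $r\cdot r^{h-1}$ for large $r$.

This holds for every $u$. Passing from $u$ to $u+c$ one edge at a time, we find that $S_{u+c}(Q)-S_u(Q)$ is a polynomial divisible by $r^h$ for large $r$. But $W_{u+c}=W_u+c$, because $\partial c=0$. Therefore
\[
S_{u+c}(Q)-S_u(Q)=S_u\big(Q(w+c)-Q(w)\big).
\]
So the lemma holds for all polynomials of the form $Q(w+c)-Q(w)$. Every polynomial has this form: in linear coordinates with $c=(1,0,\ldots,0)$, this is the surjectivity of the difference operator on polynomials in one variable.
\end{proof}

\begin{corollary}\label{corollary-average}
For all sufficiently large $r$, the average
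\[
r^{-h}\sum_{w\in W_0}Q(w/r)
\]
is a polynomial in $1/r$ of degree at most $\deg Q$.
\end{corollary}

\begin{proof}
We may assume that $Q$ is homogeneous. By Lemma \ref{lemma-flows}, the average is $r^{-\deg Q}$ times a polynomial in $r$. It is bounded as $r\to\infty$, since $w/r$ lies in the unit cube. So no positive power of $r$ occurs.
\end{proof}

\subsection{The Fibers of $\epsilon$}\label{section-fibers}

We return to the setting of Section \ref{section-roots} and recall the standard count of roots. Let $C_0$ be a geometric fiber of $C\to U$. Let $G$ be its dual graph, with any orientation, and let $\nu$ be the multidegree of $F$ on $C_0$. Given a root $\cN$, write $w_e/r\in[0,1)$ for its age on the branch at the head of $e$. Comparing degrees with ages on each component shows that $w\in W_0$.

Conversely, fix $w\in W_0$. It determines the stabilizers at the nodes. Twisting the nodes accordingly amounts, locally on $U$, to a root construction, which is flat of degree one. On the twisted curve, roots with ages $w/r$ exist because $\on{Pic}^0(C_0)$ is divisible. They form a torsor under $\on{Pic}(C_0)[r]$, a group of order $r^{2g-h}$. Each root has $r$ automorphisms and deforms uniquely with the twisted curve and $F$. Hence the part of the fiber of $\epsilon$ indexed by $w$ has degree
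\begin{equation}\label{fiber-degree}
r^{2g-1-h}.
\end{equation}

\subsection{The Grothendieck-Riemann-Roch Formula}

Let $\mathfrak M$ be the stack of prestable curves of genus $g$, and let $\mathfrak Z$ be the stack of such curves with a chosen branch at a node. The forgetful map $j:\mathfrak Z\to\mathfrak M$ is a finite unramified morphism of smooth stacks. It therefore defines a Gysin pullback $j^!$ and a pushforward $j_*$ after any base change.

On $Z=\mathfrak Z\times_{\mathfrak M}U$, let $\psi$ and $\psi'$ be the cotangent classes of the chosen and the opposite branch, and let $\xi$ be the first Chern class of $F$ at the node. On $Z\times_UU_r$, the age of $\cN$ on the chosen branch is a locally constant function $x$ with values in $[0,1)$. On $U$, put
\[
\kappa_{a,b}=\pi_*\big(c_1(F)^ac_1(\omega_{C/U})^b\big).
\]
Define the Bernoulli polynomials by $ze^{xz}/(e^z-1)=\sum_bB_b(x)z^b/b!$.

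We use Chiodo's Grothendieck-Riemann-Roch formula \cite{Chiodo}, in its version for roots of an arbitrary line bundle \cite[Section 2]{JPPZ20}, \cite{CH}. For $\beta\in A_*(U_r)$ and $l\geq1$, it states that
\begin{multline}\label{GRR}
\ch_l(R\pi_*\cN)\cap\beta=\sum_{a+b=l+1}\frac{B_b(0)}{r^a\,a!\,b!}\,\kappa_{a,b}\cap\beta\\
+\frac12\sum_{\substack{a+b=l+1\\ b\geq2}}j_*\left(\frac{B_b(x)}{r^a\,a!\,b!}\,
\xi^a\,\frac{\psi^{b-1}-(-\psi')^{b-1}}{\psi+\psi'}\cap j^!\beta\right),
\end{multline}
where $a,b\geq0$. Our conventions differ from those of the references in two ways. They give every node a stabilizer of order $r$, which replaces $U_r$ by a proper flat cover of degree one to which $R\pi_*\cN$ pulls back. They also use the reduced boundary of the universal stack of roots, so their node term carries an explicit multiplicity. In (\ref{GRR}) this multiplicity is contained in $j^!$.

\subsection{Proof of Proposition \ref{proposition-chern}}

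The class $c_i(-R\pi_*\cN)$ is a universal linear combination of products $\ch_{l_1}\cdots\ch_{l_s}$ of Chern characters of $R\pi_*\cN$, with $l_1,\ldots,l_s\geq1$ and $l_1+\cdots+l_s=i$. Apply such a product to $\epsilon^*\alpha$ and expand each factor by (\ref{GRR}). This gives a finite sum whose index set does not depend on $r$.

Consider a term in which $q$ of the factors are node terms. Let $J:Z^q\to U$ be the $q$-fold fiber product of $Z$ over $U$; we keep the letters $J$ and $\epsilon$ for base changes. On $Z^q\times_UU_r$ we have the ages $x_1,\ldots,x_q$ on the $q$ chosen branches. The classes $\kappa_{a,b}$, $\xi$, $\psi$, $\psi'$ do not depend on the root, and $j^!$ commutes with flat pullback and proper pushforward. So the term has the form
\[
r^{-a}J_*\big(B_{b_1}(x_1)\cdots B_{b_q}(x_q)\cdot\epsilon^*\alpha'\big),
\]
where $\alpha'\in A_*(Z^q)$ is independent of $r$, and the exponents satisfy $a\geq0$, $b_1,\ldots,b_q\geq2$ and
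\begin{equation}\label{total-degree}
a+b_1+\cdots+b_q\leq(l_1+1)+\cdots+(l_s+1)\leq2i.
\end{equation}

By linearity, we may assume that $\alpha'$ is supported on one connected component of $Z^q$. Over this component, the locus where $x_1,\ldots,x_q$ take given values is open and closed. It is therefore proper and flat of constant degree, and this degree can be computed over any one geometric point. Fix such a point, independently of $r$, and let $G$ be the dual graph of its curve.

Each chosen branch is the head or the tail of an edge $e$ of $G$; repetitions are allowed. In the notation of Section \ref{section-fibers}, the corresponding factor $B_b(x)$ equals $B_b(w_e/r)$ at a head and $B_b(1-w_e/r)$ at a tail. The latter is correct also when $w_e=0$, because $B_b(1)=B_b(0)$ for $b\geq2$. Thus the product of the Bernoulli factors is $Q(w/r)$, for a polynomial $Q$ of degree $b_1+\cdots+b_q$ which is independent of $r$.

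By (\ref{fiber-degree}), applying $r^{1-2g}\epsilon_*$ to our term gives
\[
r^{-a}\Big(r^{-h}\sum_{w\in W_0}Q(w/r)\Big)J_*\alpha'.
\]
By Corollary \ref{corollary-average} and (\ref{total-degree}), for large $r$ this is a polynomial in $1/r$ of degree at most $2i$. This proves Proposition \ref{proposition-chern}, and with it Theorems \ref{theorem-local-model}, \ref{theorem-cycle} and \ref{main-theorem}. \qed

\begin{thebibliography}{JPPZ20}

\bibitem[ACW]{ACW} D. Abramovich, C. Cadman, J. Wise, \emph{Relative and orbifold Gromov-Witten invariants}, Algebr. Geom. 4 (2017), 472--500.

\bibitem[AF]{AF} D. Abramovich, B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 519--579.

\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

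\bibitem[AJ]{AJ} D. Abramovich, T. Jarvis, \emph{Moduli of twisted spin curves}, Proc. Amer. Math. Soc. 131 (2003), 685--699.

\bibitem[AMW]{AMW} D. Abramovich, S. Marcus, J. Wise, \emph{Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014), 1611--1667.

\bibitem[Ca]{Cadman} C. Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. 129 (2007), 405--427.

\bibitem[CDW]{CDW} B. Chen, C.-Y. Du, R. Wang, \emph{Double ramification cycles with orbifold targets}, arXiv:2008.06484.

\bibitem[Chi]{Chiodo} A. Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008), 1461--1496.

\bibitem[CH]{CH} A. Chiodo, D. Holmes, \emph{The Hodge-Double-Ramification conjecture and Mumford's formula on the universal Picard stack}, arXiv:2407.09086.

\bibitem[Cr]{Crumplin} R. Crumplin, \emph{Moduli spaces of twisted maps to smooth pairs}, arXiv:2501.15171.

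\bibitem[FWY20]{FWY20} H. Fan, L. Wu, F. You, \emph{Structures in genus-zero relative Gromov-Witten theory}, J. Topol. 13 (2020), 269--307.

\bibitem[FWY21]{FWY21} H. Fan, L. Wu, F. You, \emph{Higher genus relative Gromov-Witten theory and double ramification cycles}, J. Lond. Math. Soc. (2) 103 (2021), 1547--1576.

\bibitem[GLN]{GLN} A. Giacchetto, D. Lewa\'nski, P. Norbury, \emph{An intersection-theoretic proof of the Harer-Zagier formula}, Algebr. Geom. 10 (2023), 130--147.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[GV]{GV} T. Graber, R. Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005), 1--37.

\bibitem[JPPZ17]{JPPZ17} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. Inst. Hautes \'Etudes Sci. 125 (2017), 221--266.

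\bibitem[JPPZ20]{JPPZ20} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Double ramification cycles with target varieties}, J. Topol. 13 (2020), 1725--1766.

\bibitem[Li01]{Li01} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem[Li02]{Li02} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002), 199--293.

\bibitem[MP]{MP} D. Maulik, R. Pandharipande, \emph{A topological view of Gromov-Witten theory}, Topology 45 (2006), 887--918.

\bibitem[Sp]{Spelier} P. Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\bibitem[TY20]{TY20} H.-H. Tseng, F. You, \emph{Higher genus relative and orbifold Gromov-Witten invariants}, Geom. Topol. 24 (2020), 2749--2779, arXiv:1806.11082.

\bibitem[TY22]{TY22} H.-H. Tseng, F. You, \emph{On the polynomiality of orbifold Gromov-Witten theory of root stacks}, Math. Z. 300 (2022), 235--246, arXiv:2001.00244.

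\end{thebibliography}

\end{document}
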